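\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Def}[The]{Definition}
\numberwithin{equation}{section}

\title{The Calder\'on problem for nonlocal magnetic operators\\ with a finite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global uniqueness in the inverse problem for nonlocal Schr\"odinger operators whose interactions have a finite range, in domains of any size and in every dimension $n\ge2$. The unknown is the whole operator: a two-point conductivity, a two-point magnetic phase and an electric potential. Among operators with a unique continuation property, the exterior Dirichlet-to-Neumann map determines them up to the classical multiplicative gauge. This property holds for generic coefficients, and for all coefficients that are homogeneous in an arbitrarily thin shell at the horizon. Uniqueness can fail without it, and it fails for infinite range. The proof combines an exact Runge property with layer stripping. It also recovers the bond stiffness in linear peridynamics.
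\end{abstract}

\noindent\emph{Keywords:} Calder\'on problem, nonlocal operators, finite horizon, peridynamics.\quad \emph{MSC:} 35R30, 35R11.

\section{Introduction}

We consider the recovery of a nonlocal operator from exterior measurements when its kernel is an unknown function of two points. We prove uniqueness up to gauge when the interactions have a finite range, which may be arbitrarily small compared with the domain.

For the local magnetic Schr\"odinger equation, boundary measurements determine the potentials up to gauge \cite{NSU}. The nonlocal theory began with the recovery of $q$ in $(-\Delta)^s+q$ by Ghosh, Salo and Uhlmann \cite{GSU}. Our starting point is the fractional magnetic equation of Covi \cite{Co20}, which amounts to a jump kernel $\gamma(x,y)|x-y|^{-n-2s}$ and a potential. Covi recovers both, provided that $\gamma=1$ unless $x$ and $y$ both lie in the domain. Other nonlocal perturbations of $(-\Delta)^s$ are treated in \cite{BGU,Co22}, and known kernels supported in cones in \cite{CGR}. The strongest results on unknown leading parts concern kernels of a special form: powers of Laplace--Beltrami operators \cite{FGKRSU,FKU}, separable coefficients $\gamma=c(x)c(y)$ \cite{UZ}, and translation invariant stable kernels \cite{Lin}. In all these works the range is infinite, so the exterior sees the interior directly, through a kernel of known structure.

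The nonlocal models of diffusion and mechanics are usually posed with a finite \emph{horizon} $\delta$ instead. This is true of the vector calculus \cite{DGLZ} on which \cite{Co20} is built, and of peridynamics \cite{Si}. The exterior then interacts only with a layer of width $\delta$, and the antilocality behind the fractional theory is lost. Coefficients of such models have been identified numerically \cite{DG}, and there are uniqueness theorems for lattice networks \cite{CM,DJ}. We know of no global uniqueness theorem in the continuum.

Fix $n\ge2$, $s\in(0,1)$, $\delta>0$ and $\mu\ge0$, and set
$$k(h)=|h|^{-n-2s}\,(1-|h|^2/\delta^2)^\mu\quad\text{for }|h|<\delta,\qquad k(h)=0\quad\text{otherwise}.$$
The case $\mu=0$ is the truncated fractional kernel. We study the operators
\begin{equation}\label{L}
Lu(x)=L_{\gamma,A,q}u(x)=PV\!\int_{\R^n}\gamma(x,y)\big(u(x)-e^{iA(x,y)}u(y)\big)k(x-y)\,dy+q(x)u(x).
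\end{equation}
The potential $q$ is smooth and real. The pair $(\gamma,A)$ lies in a class $\mathcal A$, defined in Section 3, which contains all smooth real pairs with $\gamma$ positive and symmetric and $A$ antisymmetric. The operator of \cite{Co20} has the form \eqref{L} with $\delta=\infty$ and $A=0$, its vector potential being encoded in $\gamma$ and $q$.

Let $\Omega\subset\R^n$ be a bounded Lipschitz open set with connected exterior $\Omega_e=\R^n\setminus\overline\Omega$. We always assume that $0$ is not an eigenvalue of the Dirichlet problem
$$Lu=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }\Omega_e.$$
The measurements are given by the Dirichlet-to-Neumann (DN) map $\Lambda:f\mapsto Lu$. The appropriate substitute for antilocality is the following.

\begin{Def}\label{ucp}
$L$ has the \emph{unique continuation property} (UCP) if the following holds for every connected open $X\subset\R^n$ and every $v\in C^\infty(X+B_\delta)$. If $Lv=0$ in $X$ and $v=0$ near $\overline B_\delta(x)$ for one $x\in X$, then $v=0$ in $X+B_\delta$.
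\end{Def}

\begin{The}\label{main}
Let $L_j=L_{\gamma_j,A_j,q_j}$, $j=1,2$, have the UCP. Then $\Lambda_1=\Lambda_2$ if and only if
$$L_2=\bar\phi\,L_1\,\phi$$
for a nowhere vanishing $\phi\in C^\infty(\R^n)$ with $\phi=1$ in $\Omega_e$. In this case, if moreover $q_1=q_2=0$ or $\gamma_2/\gamma_1\to1$ on the diagonal, then
$$\gamma_1=\gamma_2,\qquad q_1=q_2,\qquad A_2(x,y)=A_1(x,y)+\vartheta(y)-\vartheta(x)$$
for a smooth real $\vartheta$ vanishing in $\Omega_e$.
\end{The}

No part of the coefficients is assumed known, and there is no support, separability or smallness condition. The problem is formally determined, since the data and the unknown both depend on $2n$ variables. The next theorem verifies the hypothesis.

\begin{The}\label{gen}
$L_{\gamma,A,q}$ has the UCP, for every $q$, in each of the following cases.
\begin{enumerate}
\item[(a)] Near $\{|x-y|=\delta\}$ one has $\gamma e^{iA}=\overline{c(x)}\,c(y)\,\omega(|x-y|)$, with $c,\omega$ smooth, $c$ nowhere zero and $\omega>0$.
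\item[(b)] $(\gamma,A)$ lies in a certain dense $G_\delta$ subset of $\mathcal A(O)$. Here $O\subset\R^{2n}$ is any open set invariant under $(x,y)\mapsto(y,x)$, and $\mathcal A(O)$ is the space of pairs equal to $(1,0)$ outside $O$. The same holds within the subspace $A=0$.
\end{enumerate}
\end{The}

By (a), two-point perturbations of the homogeneous medium of any size, and of any range smaller than $\delta$, are determined together with the potential. In (b) one may take $O=\R^{2n}$, or let $O$ consist of all pairs with at least one point in $\Omega$. Neither the UCP nor the finite horizon can be dropped.

\begin{The}\label{sharp}
Let $A_j=0$ and $q_j=0$.
\begin{enumerate}
\item[(a)] For every $\Omega$ and $\delta<\infty$ there are $(\gamma_1,0),(\gamma_2,0)\in\mathcal A$ which are not gauge equivalent and have the same DN map.
\item[(b)] For $\delta=\infty$ this happens already with $\gamma_1\equiv1$ and $\gamma_2$ uniformly close to $1$.
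\end{enumerate}
\end{The}

In Section 6 we extend Theorems \ref{main} and \ref{gen} to linear peridynamics. We also show that no UCP is needed when $\gamma=1$ and $A$ comes from a classical vector potential. Our method requires smoothness off the diagonal, a kernel that vanishes to finite order at the horizon, and the full DN map.

The proof exploits the singularity of $k$ on the sphere $|h|=\delta$. Because of it, singularities of solutions travel along lines in steps of length $\delta$, losing finitely many derivatives at each step. This gives an \emph{exact} Runge property: on suitable balls of radius larger than $\delta$, every smooth function is the restriction of a solution. Equal DN maps give a correspondence between the solutions of the two equations, and the exact Runge property allows us to localize it with partitions of unity. With the UCP we show that it is a multiplication operator in an outer shell. We remove this factor by a gauge transformation and repeat finitely many times.

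Some ingredients are classical. Deducing solvability from singular supports follows H\"ormander \cite{Ho62}. Lemma \ref{john} is a form of the support theorem of John and Volchkov \cite{Jo,Vo}; see also \cite{AK}. The construction for Theorem \ref{sharp}(a) is inspired by Boman's non-injective weighted Radon transform \cite{Bo}.

\section{Preliminaries}

\para{Notation} After scaling, $\delta=1$. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $B_0=\emptyset$ and $X_r=\{|x|>r\}$. The sesquilinear $L^2$ pairing is $(\cdot,\cdot)$, the norm of $H^m(\R^n)$ is $\|\cdot\|_m$, and $\tilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. For a closed ball $E$, the dual of $C^\infty(E)$ is the space $\mathcal E'(E)$ of distributions supported in $E$. Since $n\ge2$, for any two open balls $B,B'$
\begin{equation}\label{conn}
B\setminus\overline{B'}\quad\text{and}\quad\R^n\setminus(\overline B\cup\overline{B'})\quad\text{are connected.}
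\end{equation}

\para{Classical results} Besides stationary phase and basic microlocal analysis \cite{Ho}, we use four theorems.
\begin{enumerate}
\item[(R1)] (Titchmarsh, \cite[\S4.3]{Ho}.) If $f,g\in L^1_{loc}(\R)$ have supports bounded below, then $\inf\supp(f*g)=\inf\supp f+\inf\supp g$.
\item[(R2)] (Holmgren--John, \cite[\S8.6]{Ho}.) A solution of the wave equation on $\R^{1+n}$ which vanishes near $(-l,l)\times\{p\}$ vanishes for $|t|+|x-p|<l$.
\item[(R3)] (\cite[Theorem 26.1]{MV}.) A continuous linear map between Fr\'echet spaces is surjective if the preimage of every bounded set under its transpose is bounded.
\item[(R4)] (Peetre, \cite{Pe}.) If $Y$ is open, a linear map $C_c^\infty(Y)\to C^\infty(Y)$ which does not increase supports is locally a differential operator with smooth coefficients.
\end{enumerate}

\para{Radial kernels}

\begin{Lem}\label{osc}
Let $|\theta|=1$, and let $b\in C^\infty(\overline B_1)$ vanish within distance $\varepsilon$ of $0$, $\theta$ and $-\theta$. Then for all $N$ and real $\lambda\ne0$
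$$\Big|\int b(h)k(h)e^{i\lambda\theta\cdot h}\,dh\Big|\le C_{N,\varepsilon}|\lambda|^{-N}\|b\|_{C^N}.$$
\end{Lem}
\begin{proof}
Near the unit sphere and away from $\pm\theta$, the projection of $\theta$ on $h^\perp$ does not vanish. Normalize it and glue it to the constant field $\theta$. This gives a smooth vector field $Z$ near $\supp b$ with $Z\cdot\theta=1$, which is tangent to the spheres $|h|=\mathrm{const}$ near $|h|=1$. Then $Zk$ is a smooth multiple of $k$, and we can integrate by parts $N$ times along $Z$ without boundary terms.
\end{proof}

\begin{Lem}\label{john}
Let $k_0\in L^1(\R^n)$ be radial, supported in $\overline B_1$ and positive for $1-\varepsilon<|h|<1$. Let $v\in C_c^\infty(\R^n)$ vanish in $B_{1+\rho}(p)$, and let $|x_0-p|=\rho>0$. If $k_0*v=0$ near $x_0$, then $v=0$ near $\overline B_1(x_0)$.
\end{Lem}
\begin{proof}
Moving $p$ towards $x_0$, we may assume that $k_0*v=0$ in $B_{3\rho}(p)$. Let
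$$W(t,\cdot)=\cos(t|D|)v,\qquad\tau(t)=\int_{\R^{n-1}}k_0(t,h')\,dh'.$$
The function $\tau$ is even, $\inf\supp\tau=-1$ and $\hat k_0(\xi)=\hat\tau(|\xi|)$. Hence $\tau*_tW=\cos(t|D|)(k_0*v)$.

Fix $x\in B_\rho(p)$. By finite speed of propagation, $W(t,x)=0$ for $|t|\le1$ and $(\tau*_tW)(t,x)=0$ for $|t|\le2\rho$. Thus $W_+=1_{t>0}W(\cdot,x)$ satisfies $\tau*W_+=0$ for $t\le2\rho$. By (R1) and evenness, $W(t,x)=0$ for $|t|\le1+2\rho$. Now (R2) gives $v=0$ in $B_{1+2\rho}(p)$.
\end{proof}

\section{Definition and properties of the finite horizon operator}

\para{The coefficients} The class $\mathcal A$ consists of the pairs $(\gamma,A)$ of real smooth functions on $\{0<|x-y|\le1\}$ such that
\begin{enumerate}
\item[(p1)] $\gamma(x,y)=\gamma(y,x)>0$ and $A(x,y)=-A(y,x)$;
\item[(p2)] for all multi-indices, locally uniformly in $x$,
$$|\partial_x^\alpha\partial_h^\beta\log\gamma(x,x+h)|\le C|h|^{-|\beta|},\qquad|\partial_x^\alpha\partial_h^\beta A(x,x+h)|\le C|h|^{1-|\beta|}.$$
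\end{enumerate}
The best constants in (p2) make the set of pairs $(\log\gamma,A)$ a Fr\'echet space. Note that $\gamma$ may depend on the direction of $h$ at the diagonal, so anisotropic leading terms are allowed. We write
$$\sigma=\gamma e^{iA},\qquad K(x,y)=\sigma(x,y)k(x-y),$$
so that $-K$ is the kernel of $L$ off the diagonal. Symbol estimates below are locally uniform in $x$.

\begin{Lem}\label{struct}
Let $\nu=\mu+(n+1)/2$. Then
\begin{equation}\label{dec}
L=p(x,D)+a_+(x,D)e^{i|D|}+a_-(x,D)e^{-i|D|},
\end{equation}
with $p\in S^{2s}_{1,0}$ and $a_\pm\in S^{-\nu}_{1,0}$. The principal symbols of $a_\pm$ are $c_\pm\,\sigma(x,x\pm\xi/|\xi|)\,|\xi|^{-\nu}$, where $c_-=\bar c_+\neq0$.
\end{Lem}
\begin{proof}
The symbol $e^{-ix\cdot\xi}Le^{ix\cdot\xi}$ equals $q+PV\int G(x,h,\xi)k(h)\,dh$, where
$$G(x,h,\xi)=\gamma(x,x+h)\big(1-e^{iA(x,x+h)+ih\cdot\xi}\big).$$
Decompose the integral by a radial partition of unity into dyadic pieces $|h|\sim2^{-j}$ and one piece containing $|h|=1$.

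By (p1), $G(x,-h,\xi)=\overline{G(x-h,h,\xi)}$. So for $|h|\langle\xi\rangle\lesssim1$ the derivative $\partial_x^\alpha\partial_\xi^\beta$ of the even part of $G$ in $h$ is $O(|h|^2\langle\xi\rangle^{2-|\beta|})$. The corresponding derivative of a piece with $2^j\ge\langle\xi\rangle$ is therefore $O(2^{-j(2-2s)}\langle\xi\rangle^{2-|\beta|})$.

A piece with $2^j<\langle\xi\rangle$ is the sum of a term $O(2^{2sj})$ independent of $\xi$ and an oscillatory term. By (p2) and integration by parts, the derivative of the latter is $O(2^{j(2s-|\beta|)}(2^j/\langle\xi\rangle)^N)$ for all $N$. Summing over $j$ gives a symbol in $S^{2s}_{1,0}$.

The last piece is a smooth function of $x$ plus the Fourier transform of $(1-|h|^2)_+^\mu$ times a smooth amplitude, which equals $-\sigma(x,x+h)$ for $|h|=1$. Stationary phase at $h=\pm\xi/|\xi|$ gives the terms $a_\pm e^{\pm i|\xi|}$.
\end{proof}

In particular, $L$ is continuous on $C^\infty(\R^n)$ and on $C_c^\infty(\R^n)$. It is formally self-adjoint by (p1), so it extends to distributions. If $X$ is open, $Lv|_X$ depends only on $v|_{X+B_1}$.

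\para{The gauge} Let $\phi=e^{b+i\vartheta}$ with $b,\vartheta$ real and smooth. A direct computation gives $\bar\phi L_{\gamma,A,q}\phi=L_{\gamma',A',q'}$, where
\begin{equation}\label{gauge}
\gamma'=e^{b(x)+b(y)}\gamma,\qquad A'=A+\vartheta(y)-\vartheta(x),\qquad q'=e^bL_{\gamma,0,q}\,e^b.
\end{equation}
These transformations preserve our class of operators and the UCP.

\para{The DN map and the integral identity} We have
$$(Lu,u)=\frac12\iint\gamma(x,y)\,|u(x)-e^{iA(x,y)}u(y)|^2\,k(x-y)\,dx\,dy+\int q|u|^2\,dx.$$
Since $A=O(|x-y|)$, this form is bounded on $\tilde H^s(\Omega)$ and is at least $c\|u\|_s^2-C\|u\|_0^2$ there. By the Fredholm alternative and the eigenvalue assumption, which is automatic for $q\ge0$, each $f\in C_c^\infty(\R^n)$ determines a unique $u_f\in f+\tilde H^s(\Omega)$ with $Lu_f=0$ in $\Omega$. It satisfies
\begin{equation}\label{wp}
\|u_f-f\|_s\le C\|Lf\|_{L^2(\Omega)}.
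\end{equation}
As in \cite{GSU,Co20}, the DN map is defined by $\langle\Lambda f,g\rangle=(Lu_f,g)=(Lu_f,u_g)$. This is a Hermitian form which depends only on the classes of $f,g\in C_c^\infty(\R^n)$ modulo $\tilde H^s(\Omega)$. Hence, if $u_j\in C_c^\infty(\R^n)$ and $L_ju_j=0$ in $\Omega$, we have Alessandrini's identity
\begin{equation}\label{ale}
\langle(\Lambda_2-\Lambda_1)u_2,u_1\rangle=(L_2u_2,u_1)-(u_2,L_1u_1)=((L_2-L_1)u_2,u_1).
\end{equation}

\para{The UCP}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $X$ and $v$ be as in Definition \ref{ucp}. The set $G$ of points $x\in X$ such that $v=0$ near $\overline B_1(x)$ is open and nonempty. If $G\ne X$, there is a ball $B_\rho(p)\subset G$, with closure in $X$, which has a boundary point $x_0\notin G$. Cutting $v$ off away from $\overline B_{1+\rho}(p)$, we get
\begin{equation}\label{touch}
v\in C_c^\infty(\R^n),\qquad v=0\text{ in }B_{1+\rho}(p),\qquad|x_0-p|=\rho,\qquad Lv=0\text{ near }x_0.
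\end{equation}
It suffices to show that \eqref{touch} forces $v=0$ near $\overline B_1(x_0)$.

(a) The only point of $\overline B_1(x_0)$ outside $B_{1+\rho}(p)$ is at distance $1$ from $x_0$. So for $x$ near $x_0$, only pairs $(x,y)$ close to the horizon contribute to $Lv(x)$. There $Lv=-\bar c\,(k_0*(cv))$ with $k_0=\omega k\,1_{|h|>1-\varepsilon}$, and Lemma \ref{john} applies.

(b) Take a coordinate vector $\theta\in\{e_1,e_2\}$, an integer $M$, and balls $V,V'$ with rational centres and radii such that
$$\overline V\times\overline{V'}\subset O\cap\{0<|x-y|<1\}.$$
There are countably many such choices. For each of them fix nonzero, nonnegative $g\in C_c^\infty(V)$ and $\psi\in C_c^\infty(V')$, and put
$$\ell_K(v)=\iint g(x)^2\psi(y)K(x,y)v(y)\,dx\,dy.$$
Let $\mathcal F$ be the set of pairs in $\mathcal A(O)$ for which some $v\in L^2(\R^n)$ satisfies
\begin{equation}\label{bad}
\begin{gathered}
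\|v\|_0\le M,\qquad|\ell_K(v)|=1,\qquad v=0\text{ in }V\cup(V+\theta)\cup(V-\theta),\\
\int K(x,y)v(y)\,dy=0\quad\text{for }x\in V.
\end{gathered}
\end{equation}
By weak compactness in $L^2$, the set $\mathcal F$ is closed.

We claim that $\mathcal F$ has no interior. Fix $(\gamma,A)$ and a neighbourhood of it, defined by seminorms of order at most $N$. Put $g_\lambda(x)=g(x)\cos(\lambda\theta\cdot x)$ and
$$\gamma_\lambda=\gamma\cdot\big(1+\lambda^{-N-1}[g_\lambda(x)\psi(y)+\psi(x)g_\lambda(y)]\big).$$
For large $\lambda$ the pair $(\gamma_\lambda,A)$ lies in the neighbourhood. Suppose that $v$ satisfies \eqref{bad} for this pair. Then $|\ell_K(v)|=1+o(1)$, where $K$ is the unperturbed kernel. Integrating the last condition of \eqref{bad} against $g_\lambda$ gives
$$0=\iint g_\lambda(x)K(x,y)v(y)\,dx\,dy+\lambda^{-N-1}\big(\tfrac12\ell_K(v)+o(1)\big).$$
In the integral, $x-y$ stays away from $0$ and $\pm\theta$. By Lemma \ref{osc} it is $O(\lambda^{-N-2})$. All errors are uniform for $\|v\|_0\le M$, so this is impossible for large $\lambda$. The claim follows.

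By Baire's theorem, the pairs lying in none of the sets $\mathcal F$ form a dense $G_\delta$ set. Since $A$ was not perturbed, the same is true in the subspace $A=0$. Take such a pair and assume \eqref{touch}. For at least one $\theta\in\{e_1,e_2\}$, the points $x_0$ and $x_0\pm\theta$ all lie in $B_{1+\rho}(p)$. Choose a neighbourhood $V_0$ of $x_0$ with $Lv=0$ in $V_0$ and $v=0$ in $V_0$ and $V_0\pm\theta$.

Then $K(x,y)v(y)=0$ whenever $x\in V_0$, $(x,y)\in O$ and $0<|x-y|<1$. Otherwise small balls $V\ni x$ and $V'\ni y$ would give $\ell_K(v)\ne0$, and a multiple of $v$ would satisfy \eqref{bad} for some $M$. Since $\sigma=1$ outside $O$, we may replace $\sigma$ by $1$ in the equation $Lv=0$ on $V_0$. This reduces the problem to case (a).
\end{proof}

\para{The exact Runge property} For $r\ge0$ let
$$\mathcal N(r)=\{u\in C_c^\infty(\R^n):Lu=0\text{ in }B_r\}.$$
Given $r>0$, call a ball $E=\overline B_R(x_0)$ \emph{free} if $|x_0|>r$ and $1<R^2<1+(|x_0|-r)^2$.

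\begin{Lem}\label{prop}
For each $r>0$ there is $N\ge0$ with the following property. If $E$ is free, $v\in\mathcal E'(\overline B_r)$ and $Lv\in H^m_{loc}(\R^n\setminus E)$, then $v\in H^{m-N}(\R^n)$.
\end{Lem}
\begin{proof}
Fix $y\in\overline B_r$ and a unit vector $\xi$. If both half-lines $\{y\pm t\xi:t\ge1\}$ met $E$, then $y\pm\xi\in E$ by convexity. The parallelogram law would give $|y-x_0|^2+1\le R^2$, which is false. So for some $\theta\in\{\xi,-\xi\}$, none of the points $y_j=y+j\theta$ with $j\ge1$ lies in $E$.

Recall that $e^{\pm i|D|}v$ is microlocally $H^t$ at $(x,\xi)$ exactly when $v$ is $H^t$ at $(x\pm\xi,\xi)$. Suppose that $j\ge1$, $t\le m$, and $v$ is $H^t$ at $(y_j,\xi)$ and at $(y_{j+1},\xi)$. Then $Lv$ and two of the three terms of \eqref{dec} applied to $v$ are $H^{t-2s}$ at $(y_j,\xi)$, so the third is too. As $a_\pm$ are elliptic, $v$ is $H^{t-2s-\nu}$ at $(y_{j-1},\xi)$.

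For $j>2r$ we have $v=0$ near $y_j$. Descending induction shows that $v$ is $H^{m-N}$ at $(y,\xi)$, with $N=(2r+1)(2s+\nu)$.
\end{proof}

\begin{Lem}\label{runge}
Let $L$ have the UCP and let $r>0$.
\begin{enumerate}
\item[(a)] If $E$ is free, then every $\varphi\in C^\infty(\R^n)$ coincides on $E$ with some $u\in\mathcal N(r)$.
\item[(b)] If $f\in C_c^\infty(\R^n)$ is orthogonal to $\mathcal N(r)$, then $f=Lw$ for a unique smooth $w$ supported in $\overline B_r$.
\end{enumerate}
\end{Lem}
\begin{proof}
We show that the map
$$\Phi:C^\infty(\R^n)\to C^\infty(\overline B_r)\times C^\infty(E),\qquad\Phi u=(Lu|_{\overline B_r},\,u|_E),$$
is surjective. Its adjoint is $\Phi^*(v,g)=Lv+g$, for $v\in\mathcal E'(\overline B_r)$ and $g\in\mathcal E'(E)$.

The adjoint is injective. If $Lv+g=0$, then $v$ is smooth by Lemma \ref{prop}. The UCP with $X=\R^n\setminus E$ gives $v(y)=0$ for $|y-x_0|>R-1$. This region contains $\overline B_r$, so $v=0$ and $g=0$.

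Fix $m$, and let $Z$ be the space of pairs $z=(v,g)$ with $\Phi^*z\in H^m$. By Lemma \ref{prop}, $Z\subset H^{m'}\times H^{m'}$ with $m'=m-N-2$. The space $Z$ is complete for both norms
$$\|z\|_{m'}+\|\Phi^*z\|_m\qquad\text{and}\qquad\|z\|_{m'-1}+\|\Phi^*z\|_m,$$
so they are equivalent. It follows that
\begin{equation}\label{obs}
\|z\|_{m'}\le C\|\Phi^*z\|_m,\qquad z\in Z.
\end{equation}
Indeed, suppose that $\|z_j\|_{m'}=1$ and $\|\Phi^*z_j\|_m\to0$. By Rellich's theorem a subsequence converges in $H^{m'-1}$, and its limit is $0$ by injectivity. This contradicts the equivalence of the norms.

Every bounded subset of $\mathcal E'(\R^n)$ is bounded in some $H^m$. Hence \eqref{obs} and (R3) show that $\Phi$ is surjective. For (a), solve $\Phi u=(0,\varphi|_E)$ and cut $u$ off away from $E\cup\overline B_{r+1}$.

For (b), the map $u\mapsto Lu|_{\overline B_r}$ is surjective, hence open. The functional $u\mapsto(u,f)$ vanishes on its kernel, as one sees by cutting off. So it equals $u\mapsto(Lu,w)$ for some $w\in\mathcal E'(\overline B_r)$. Then $Lw=f$, and $w$ is smooth by Lemma \ref{prop}. Uniqueness follows from the UCP.
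\end{proof}

\section{Main results}

In this section $L_1$ and $L_2$ have the UCP, $Q=L_2-L_1$, and $\mathcal N_j(r)$ is the solution space of $L_j$. Consider the statement
\begin{equation}\tag{$I_r$}
(Qu_2,u_1)=0\qquad\text{for all }u_1\in\mathcal N_1(r),\ u_2\in\mathcal N_2(r).
\end{equation}
By \eqref{ale}, equal DN maps give $(I_r)$ whenever $\Omega\subset B_r$. On the other hand, $(I_0)$ says that $L_1=L_2$. We will pass from the first statement to the second by gauge transformations.

\para{The transfer operator} Assume $(I_r)$ for some $r>0$. For $u\in\mathcal N_2(r)$, Lemma \ref{runge}(b) gives $Qu=L_1w$ with $w$ supported in $\overline B_r$. Setting $Su=u+w$, we obtain a linear map $S:\mathcal N_2(r)\to\mathcal N_1(r)$ with
\begin{equation}\label{S}
L_1Su=L_2u\ \text{ in }\R^n,\qquad Su=u\ \text{ in }X_r.
\end{equation}
The central step is to extend $S$ from solutions to arbitrary functions.

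\begin{Lem}\label{transfer}
Assume $(I_r)$ with $r>0$, and let $r<t\le r+1$. There is a linear map $T:C_c^\infty(\R^n)\to C^\infty(X_t+B_1)$ such that
\begin{enumerate}
\item[(i)] $L_1T\varphi=L_2\varphi$ in $X_t$, and $T\varphi=\varphi$ in $X_r$;
\item[(ii)] $Tu=Su$ in $X_t+B_1$ for $u\in\mathcal N_2(r)$;
\item[(iii)] if $x\in X_t$ and $\varphi=0$ near $\overline B_1(x)$, then $T\varphi=0$ near $\overline B_1(x)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Fix $t_0\in(r,r+1]$, and choose $\varepsilon>0$ so that $\overline B_{1+2\varepsilon}(x)$ is free for all $x\in X_{t_0}$. For $t\in[t_0,r+1]$ consider the statement
\begin{equation}\tag{$J_t$}
x\in X_t,\quad u\in\mathcal N_2(r),\quad u=0\text{ in }B_{1+\varepsilon}(x)\quad\Longrightarrow\quad Su=0\text{ in }B_1(x).
\end{equation}
It holds for $t=r+1$ by \eqref{S}. We show that $(J_t)$ implies both the Lemma for $t$ and $(J_{t'})$ for $t'=\max\{t-\varepsilon,t_0\}$. Finitely many repetitions then prove the Lemma for $t_0$.

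\emph{Step 1: construction of $T$.} Given $\varphi$ and $x\in X_t$, Lemma \ref{runge}(a) provides $u\in\mathcal N_2(r)$ with $u=\varphi$ in $B_{1+\varepsilon}(x)$. Put $T_x\varphi=Su|_{B_1(x)}$. By $(J_t)$ this does not depend on the choice of $u$, and it is linear in $\varphi$.

We may even take $u=\varphi$ in $B_{1+2\varepsilon}(x)$. The same $u$ then serves for all centres in $B_\varepsilon(x)\cap X_t$. So for fixed $z$, the value $T_x\varphi(z)$ is locally constant in $x\in B_1(z)\cap X_t$. This set is connected by \eqref{conn}. Hence the functions $T_x\varphi$ glue to a smooth function $T\varphi$ on $X_t+B_1$.

For this $u$ we have $T\varphi=Su$ and $\varphi=u$ near $\overline B_1(x)$. Thus \eqref{S} gives (i), and (ii) holds by construction.

\emph{Step 2: proof of (iii).} By a partition of unity, we may assume that $\supp\varphi\subset\overline B_\eta(y)$ with $|x-y|>1+\eta$. The open set $G=X_t\setminus\overline B_{1+\eta}(y)$ contains $x$ and is connected by \eqref{conn}. In $G$ we have $L_1T\varphi=L_2\varphi=0$, and $T\varphi=\varphi=0$ near infinity. By the UCP, $T\varphi=0$ in $G+B_1$, which is a neighbourhood of $\overline B_1(x)$.

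\emph{Step 3: proof of $(J_{t'})$.} Let $x\in X_{t'}$, and let $u\in\mathcal N_2(r)$ vanish in $B_{1+\varepsilon}(x)$. Pick $x'\in B_\varepsilon(x)\cap X_t$. Then $u=0$ near $\overline B_1(x')$, so $Su=0$ near $\overline B_1(x')$ by (ii) and (iii). Moreover $L_1Su=L_2u=0$ in $B_\varepsilon(x)$. The UCP with $X=B_\varepsilon(x)$ gives $Su=0$ in $B_{1+\varepsilon}(x)$.
\end{proof}

\begin{Lem}\label{local}
In the region $Y=\{z:|z|^2+1>t^2\}\subset X_t+B_1$, the operator $T$ is multiplication by a smooth, nowhere vanishing function $\phi_0$.
\end{Lem}
\begin{proof}
Let $z\in Y$ and $y\ne z$. As $n\ge2$, there is a unit vector $\theta\perp z$ with $\theta\cdot(z-y)\ge0$. Then $|z+\theta|>t$ and $|z+\theta-y|>1$. So for small $\eta>0$ the point $x=z+(1-\eta)\theta$ satisfies
$$x\in X_t,\qquad z\in B_1(x),\qquad y\notin\overline B_1(x).$$
By (iii), $T\varphi=0$ near $z$ for all $\varphi$ supported close to $y$. By a partition of unity, the same holds whenever $z\notin\supp\varphi$. Thus $T$ is local in $Y$, and by (R4) it is locally a differential operator.

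It remains to show that its order is zero. Fix $y_0\in Y$ and a unit vector $\theta$ with $y_0=|y_0|\theta$. Let $U$ be a small ball around $y_0$. For $x\in U+\theta$ we have $x\in X_t$ and $\overline B_1(x)\subset Y$. Applying (i) to $\varphi\in C_c^\infty(U)$ therefore gives
\begin{equation}\label{ker}
\int K_1(x,y)\,T\varphi(y)\,dy=\int K_2(x,y)\,\varphi(y)\,dy,\qquad x\in U+\theta.
\end{equation}
Each $K_j(x,\cdot)$ is a smooth multiple of $\chi(1-|x-y|^2)$ in $U$, where $\chi(\tau)=\tau_+^\mu$.

Suppose that $T$ has order at most $d$ in $U$, where $d\ge1$, and let $T_d$ be the part of its symbol of degree $d$. Move $T$ onto $K_1$ in \eqref{ker}. The most singular term on the left is a multiple of $\chi^{(d)}(1-|x-y|^2)$, and there is no such term on the right. Its coefficient must therefore vanish on the sphere:
$$\sigma_1(x,y)\,T_d(y,x-y)=0\qquad\text{for }y\in U,\ x\in U+\theta,\ |x-y|=1.$$
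So the homogeneous polynomial $T_d(y,\cdot)$ vanishes on an open subset of the unit sphere, and hence identically. By induction on $d$, $T$ is multiplication by a smooth function $\phi_0$ in $U$. Finally \eqref{ker} gives $\sigma_1(x,y)\phi_0(y)=\sigma_2(x,y)$ for $|x-y|<1$, so $\phi_0$ has no zeros.
\end{proof}

\para{Removing a layer}

\begin{Lem}\label{strip}
Assume $(I_r)$ with $r>0$, and let $r'=\max\{r^2-\frac12,0\}^{1/2}$. There is a smooth, nowhere vanishing $\phi$ with $\phi=1$ in $X_r$ such that $(I_{r'})$ holds for the pair $\bar\phi L_1\phi$, $L_2$.
\end{Lem}
\begin{proof}
Apply the two previous Lemmas with $t^2=r^2+\frac14$. Then $Y=\{|z|^2>r^2-\frac34\}$ is a neighbourhood of $\R^n\setminus B_{r'}$. Since $\phi_0=1$ in $X_r$ and every loop in $Y$ is homotopic to one in $X_r$, the function $\phi_0$ has a smooth logarithm vanishing in $X_r$. Cutting this logarithm off, we get a nowhere vanishing $\phi\in C^\infty(\R^n)$ equal to $\phi_0$ outside $B_{r'}$.

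Replace $L_1,S,T$ by $\bar\phi L_1\phi$, $\phi^{-1}S$, $\phi^{-1}T$. Since $\phi=1$ outside $B_r$, both \eqref{S} and Lemma \ref{transfer} remain valid. In addition, now
\begin{equation}\label{id}
T\varphi=\varphi\quad\text{outside }B_{r'}\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}

Let $v\in\mathcal N_1(r')$. If $u\in\mathcal N_2(r)$, then $Su-u$ vanishes outside $B_{r'}$ by (ii) and \eqref{id}. Hence
$$(u,Qv)=(Qu,v)=(Su-u,L_1v)=0.$$
By Lemma \ref{runge}(b) for $L_2$, we have $Qv=-L_2w$ with $w$ smooth and supported in $\overline B_r$. This means that $L_2(v+w)=L_1v$.

By (i), the function $T(v+w)-v$ is annihilated by $L_1$ in $X_t$ and vanishes in $X_r$. By the UCP it vanishes in $X_t+B_1$. Together with \eqref{id}, this shows that $w=0$ outside $B_{r'}$. Therefore, for every $u\in\mathcal N_2(r')$,
\[(Qu,v)=(u,Qv)=-(L_2u,w)=0.\qedhere\]
\end{proof}

\para{The inverse problem}

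\begin{proof}[Proof of Theorem \ref{main}]
If $L_2=\bar\phi L_1\phi$, then
\begin{equation}\label{dng}
\langle\Lambda_2f,g\rangle=\langle\Lambda_1\phi f,\phi g\rangle,
\end{equation}
because multiplication by $\phi$ is an automorphism of $\tilde H^s(\Omega)$. If also $\phi=1$ in $\Omega_e$, then $(\phi-1)f\in\tilde H^s(\Omega)$ for all $f$, since $\Omega$ is Lipschitz. So $\Lambda_1=\Lambda_2$.

Conversely, let $\Lambda_1=\Lambda_2$. Then $(I_r)$ holds for some $r$, and finitely many applications of Lemma \ref{strip} lead to $(I_0)$. Hence $L_2=\bar\phi L_1\phi$, where $\phi$ is smooth, nowhere zero and equal to $1$ near infinity.

To see that $\phi=1$ in all of $\Omega_e$, fix a small ball $B\Subset\Omega_e$. For $f,g\in C_c^\infty(B)$ with disjoint supports, \eqref{wp} gives
$$\langle\Lambda_1f,g\rangle=-\iint K_1(x,y)f(y)\overline{g(x)}\,dx\,dy+O(\|f\|_{L^1}\|g\|_{L^1}).$$
Insert this in \eqref{dng} and let $f,g$ concentrate at two points. We obtain $|\overline{\phi(x)}\phi(y)-1|\le C|x-y|^{n+2s}$ in $B$. So $\nabla\phi=0$ in the connected set $\Omega_e$, and $\phi=1$ there.

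Finally, write $\phi=e^{b+i\vartheta}$ with $b=\vartheta=0$ in $\Omega_e$. By \eqref{gauge}, the last assertion follows once $b=0$. This is immediate if $\gamma_2/\gamma_1\to1$ on the diagonal. If $q_1=q_2=0$, then $L_{\gamma_1,0,0}(e^b-1)=0$. The compactly supported function $e^b-1$ thus has zero energy, and it vanishes.
\end{proof}

\section{Two examples of non-uniqueness}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
We may assume that $\overline B_\rho\subset\Omega$, with $\rho\le1/100$. Below we construct $\gamma_1$ and a real $v\in C_c^\infty(\Omega)\setminus\{0\}$ such that $f=L_1v$ is supported in $\overline B_{3\rho}$. Then $\int f=0$, and $f\ne0$ because $(f,v)>0$. For small $\varepsilon>0$ put
$$\gamma_2(x,y)=\gamma_1(x,y)+\varepsilon f(x)f(y)/k(x-y).$$
Then $(\gamma_2,0)\in\mathcal A$ and $L_2u=L_1u-\varepsilon(u,f)f$. If $L_1u=0$ in $\Omega$, then $(u,f)=(L_1u,v)=0$, so $L_2u=L_1u$. Hence $\Lambda_1=\Lambda_2$. Since $\gamma_2\ne\gamma_1$ while $\gamma_2/\gamma_1\to1$ on the diagonal, \eqref{gauge} excludes gauge equivalence.

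\emph{The function $v$.} Let $\Theta$ be a finite $\frac1{100}$-dense subset of the unit sphere, and fix unit vectors $e_\theta\perp\theta$. Take a real $\psi\in C_c^\infty(B_{1/10})$ with $\psi(0)=1$. For $\theta\in\Theta$ and $j\ge j_0$ put
$$v_{\theta,j}(y)=2^{-j^2}\,\psi\big(2^j(y-(\rho-2^{-j})\theta)\big)\sin(4^je_\theta\cdot y),\qquad v_\theta=\sum_jv_{\theta,j},\qquad v=\sum_\theta v_\theta.$$
For large $j_0$ these bumps have disjoint supports in $B_\rho$, each of them changes sign, and $\|v_{\theta,j}\|_0^2\ge c\,4^{-j^2}2^{-jn}$. The function $v_\theta$ is smooth and is supported within $2^{1-j_0}$ of the point $\rho\theta$.

\emph{Cancelling each bump by the next.} Let $C_\theta=\{|x|>\frac12,\ |x/|x|-\theta|<\frac1{20}\}$. For $x\in C_\theta$ and $y\in\overline B_\rho$, the direction of $x-y$ is within $\frac1{10}$ of $\theta$. This has two consequences for $F_{\theta,j}=k*v_{\theta,j}$. First, by Lemma \ref{osc} with $e_\theta$ in place of $\theta$, each derivative of $F_{\theta,j}$ is $O(2^{-j^2-Nj})$ in $C_\theta$, for every $N$. Second, if $x\in C_\theta\cap\supp F_{\theta,j}$ and $y\in\supp v_{\theta,j+1}$, then
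$$|x-y|\le1+(0.1-0.45+0.05)\,2^{-j}=1-0.3\cdot2^{-j}.$$
Therefore each derivative of the $j$-th term of
$$\beta_\theta(x,y)=\sum_{j\ge j_0}\frac{F_{\theta,j}(x)\,v_{\theta,j+1}(y)}{k(x-y)\,\|v_{\theta,j+1}\|_0^2}$$
is $O(2^{-j})$, a term being read as $0$ where its numerator vanishes. So $\beta_\theta$ is smooth on $C_\theta\times\R^n$, and $|\beta_\theta|<\frac12$ for large $j_0$. By construction,
$$\int\beta_\theta(x,y)k(x-y)v(y)\,dy=k*v_\theta(x),\qquad x\in C_\theta.$$

\emph{Local weights.} We claim that for $x$ near any $x_0\in X_{2\rho}$ there is a smooth $\Gamma(x,y)>0$, equal to $1$ for $|y|\ge\rho$, such that
\begin{equation}\label{cancel}
\int\Gamma(x,y)k(x-y)v(y)\,dy=0.
\end{equation}
Suppose first that $B_1(x_0)$ contains one of the points $\rho\theta$. Then there are nonzero $\chi_\pm\ge0$ in $C_c^\infty(B_1(x_0)\cap\{\pm v>0\})$. With $I_\pm=\pm k*(\chi_\pm v)>0$ and a large constant $M$, take
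$$\Gamma(x,y)=1+\big(M-k*v(x)\big)\frac{\chi_+(y)}{I_+(x)}+M\frac{\chi_-(y)}{I_-(x)}.$$

Otherwise $|x_0|\ge1-\rho$. Let $\Theta_0$ be the set of $\theta$ for which $\supp v_\theta$ meets $\overline B_1(x_0)$. For $\theta\in\Theta_0$ and all $\theta'\in\Theta$ we have $|x_0-\rho\theta|\le1+2^{1-j_0}$ and $|x_0-\rho\theta'|\ge1$. Since
$$|x_0-\rho\theta|^2=(|x_0|-\rho)^2+\rho|x_0|\,\big|x_0/|x_0|-\theta\big|^2,$$
this forces $x_0\in C_\theta$ once $j_0$ is large, uniformly in $x_0$. Take $\Gamma=1-\sum_{\theta\in\Theta_0}\beta_\theta$. It is positive because the $\beta_\theta$ have disjoint supports in $y$. This proves the claim.

\emph{Gluing.} A partition of unity in $x$ gives such a $\Gamma$ on all of $X_{2\rho}\times\R^n$. Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ near $\overline B_{2\rho}$ and $\zeta=1$ outside $B_{3\rho}$. Put
$$\gamma_1(x,y)=1+\zeta(x)(\Gamma(x,y)-1)+\zeta(y)(\Gamma(y,x)-1).$$
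The two corrections have disjoint supports, so $\gamma_1$ is smooth, symmetric and positive. By \eqref{cancel}, $L_1v=0$ in $X_{3\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Now $k=|h|^{-n-2s}$, and $L_1$ is a multiple of $(-\Delta)^s$. Take real nonzero $v,g\in C_c^\infty(\Omega)$ with $\int g=0$. The function $f=L_1v$ is $O(\langle x\rangle^{-n-2s})$ and has integral zero. Let $Tu=u+\varepsilon(u,g)v$ with $\varepsilon$ small. Then $L_2=T^*L_1T$ differs from $L_1$ by the integral operator with the nonzero kernel
$$R(x,y)=\varepsilon\big(f(x)g(y)+g(x)f(y)\big)+\varepsilon^2(f,v)\,g(x)g(y).$$
Since $\int R\,dy=0$, we have $L_2=L_{\gamma_2,0,0}$ with $\gamma_2=1-R/k=1+O(\varepsilon)$. This coefficient tends to $1$ on the diagonal, so $L_2$ is not gauge equivalent to $L_1$. On the other hand, $T$ maps each class modulo $\tilde H^s(\Omega)$ bijectively onto itself. The two energies thus have the same minimum on every class, which means that $\Lambda_1=\Lambda_2$.
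\end{proof}

\section{Two further models}

\para{Classical vector potentials} When the phase comes from a vector field, the singularities of solutions already determine the magnetic field, and the UCP is not needed.

\begin{The}
Let $\mathbf a_j\in C_c^\infty(\R^n,\R^n)$ and $q_j\in C_c^\infty(\R^n,\R)$. Let $\gamma_j=1$, and let $A_j(x,y)$ be the line integral of $\mathbf a_j$ along the segment from $x$ to $y$. If $\Lambda_1=\Lambda_2$, then $d\mathbf a_1=d\mathbf a_2$ and $q_1=q_2$.
\end{The}
\begin{proof}
For such coefficients, the symbol $p$ in \eqref{dec} equals $c_0|\xi|^{2s}$ up to lower order, with $c_0>0$. Fix a unit vector $\theta$ and a large $M$. Put $e_\lambda=e^{i\lambda\theta\cdot x}$ and $\kappa=-c_0^{-1}c_-e^{-i\lambda}\lambda^{-\nu-2s}$. Taylor expansion of the symbols in \eqref{dec} at $\xi=\lambda\theta$ gives, on bounded subsets of $C_c^\infty$,
$$e_{-\lambda}L\,e_\lambda=c_0\lambda^{2s}(I-E)+O(\lambda^{-M}),\qquad E=E_0+\kappa E_-+\bar\kappa E_+.$$
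Here $E_0$ is a differential operator with coefficients $O(\lambda^{-\varepsilon})$ in $C^\infty$ for some $\varepsilon>0$. The operators $E_\pm$ are translations composed with differential operators, and
$$E_\pm g(x)=e^{iA(x,x\pm\theta)}g(x\pm\theta)+O(\lambda^{-1}).$$
For large $J$, the function $u=e_\lambda\sum_{i=0}^JE^ig$ thus solves $Lu=c_0\lambda^{2s}e_\lambda g+O(\lambda^{-M})$.

Let $g$ have small support, and let $l$ be a positive integer. Build $u_1$ in this way from $L_1$ and $g$, and $u_2$ from $L_2$ and $g(\cdot-l\theta)$. Assume that both sources are supported in $\Omega_e$. For $x\in\supp g$ and $0\le j\le l$, with $x_j=x+j\theta$,
$$e_{-\lambda}u_1(x_j)=\kappa^j\big(e^{iA_1(x_j,x)}g(x)+o(1)\big),\qquad e_{-\lambda}u_2(x_j)=\bar\kappa^{\,l-j}\big(e^{iA_2(x_j,x_l)}g(x)+o(1)\big).$$
At all other points $u_1\bar u_2=o(|\kappa|^l)$. By \eqref{wp} and $\Lambda_1=\Lambda_2$, if $M$ is large enough,
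\begin{equation}\label{quasi}
(L_1u_1,u_2)-(u_1,L_2u_2)=o(|\kappa|^l).
\end{equation}
Dividing by $c_0\lambda^{2s}\kappa^l$ and letting $\lambda\to\infty$ gives $\int(e^{iA_2(x_l,x)}-e^{iA_1(x_l,x)})|g|^2dx=0$.

So the integral of $\mathbf a_2-\mathbf a_1$ over every line lies in $2\pi\mathbb Z$, and by continuity it is zero. By the Fourier slice theorem $d\mathbf a_1=d\mathbf a_2$, so $\mathbf a_2=\mathbf a_1+\nabla\vartheta$ with $\vartheta\in C_c^\infty(\R^n)$.

Now take the sources outside $\supp\vartheta$ as well. Then \eqref{quasi} remains true with $L_1,u_1$ replaced by $e^{-i\vartheta}L_1e^{i\vartheta}$, $e^{-i\vartheta}u_1$, and it reads $((q_1-q_2)e^{-i\vartheta}u_1,u_2)=o(|\kappa|^l)$. Hence
$$\int e^{iA_2(x_l,x)}|g(x)|^2\sum_{j=0}^l(q_1-q_2)(x+j\theta)\,dx=0.$$
It follows that $\sum_{j\in\mathbb Z}(q_1-q_2)(x+j\theta)=0$ for all $x$ and $\theta$. Integrating over a unit segment parallel to $\theta$, we see that all line integrals of $q_1-q_2$ vanish. Thus $q_1=q_2$.
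\end{proof}

\para{Peridynamics} For displacements $u:\R^n\to\mathbb C^n$, the operator of linear bond-based peridynamics \cite{Si} is
\begin{equation}\label{peri}
Lu(x)=PV\!\int\gamma(x,y)\,k(h)\,\frac{h\otimes h}{|h|^2}\,\big(u(x)-u(y)\big)\,dy+q(x)u(x),\qquad h=x-y.
\end{equation}
Here $\gamma$ is the bond stiffness, with $(\gamma,0)\in\mathcal A$. We include a smooth real symmetric matrix $q$, so that the class is invariant under $L\mapsto\phi L\phi$ for scalar $\phi>0$.

\begin{The}
Theorem \ref{gen} holds for the operators \eqref{peri}, with $A=0$ and $c>0$. If two such operators have the UCP, then $\Lambda_1=\Lambda_2$ if and only if $L_2=\phi L_1\phi$ for a smooth scalar $\phi>0$ equal to $1$ in $\Omega_e$. In particular, if $q_1=q_2=0$, then $\Lambda_1=\Lambda_2$ implies $\gamma_1=\gamma_2$.
\end{The}
\begin{proof}
The arguments of Sections 3 and 4 apply with the matrix kernel $K=\gamma k\,h\otimes h/|h|^2$. Since this matrix has rank one, four points need a new argument.

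\emph{The direct problem.} For $\gamma=1$ and $q=0$ the symbol is $\int(1-\cos h\cdot\xi)\,k\,h\otimes h\,|h|^{-2}dh$, which is at least $c|\xi|^{2s}I$ for $|\xi|\ge1$. Comparing energies gives the lower bound $c\|u\|_s^2-C\|u\|_0^2$ on $\tilde H^s(\Omega)$ for every $\gamma$ and $q$.

\emph{Lemma \ref{prop}.} Put $\mathcal Lu=(Lu,\nabla\wedge Lu)$. The gradient of a radial distribution has zero wedge product with $h$. So off the diagonal, the kernel of $\mathcal L$ is $-k(h)|h|^{-2}P(x,y)$, where
$$P(x,y)e=\big(\gamma\,(h\cdot e)\,h,\ \ \gamma\,e\wedge h+(h\cdot e)\,\nabla_x\gamma\wedge h\big),\qquad e\in\mathbb C^n.$$
This matrix is injective, since $Pe=0$ gives first $h\cdot e=0$ and then $e\wedge h=0$. Hence $\mathcal L$ has a decomposition \eqref{dec} in which $p$ has order $2s+1$ and $a_\pm$ have injective principal symbols. The proof of Lemma \ref{prop} uses only left parametrices of $a_\pm$, so it applies with a larger $N$.

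\emph{Lemma \ref{local}.} As before, $T$ is a matrix differential operator in $Y$. The identity \eqref{ker} holds also for the kernels of $\mathcal L_1$ and $\mathcal L_2$. It gives $P_1(x,y)T_d(y,h)=0$, so $T$ is multiplication by a matrix $\phi_0$. Then \eqref{ker} reads $\gamma_1\,\phi_0(y)^Th=\gamma_2\,h$ for an open set of vectors $h$. Thus $\phi_0(y)$ is a positive multiple of the identity.

\emph{Lemma \ref{john}.} We need its conclusion for the kernel $k_0(|h|)\,h\otimes h$, where $k_0$ equals $\omega k/|h|^2$ near $|h|=1$ and is cut off smoothly for smaller $|h|$. Put $k_1(t)=\int_t^\infty\tau k_0(\tau)\,d\tau$ and $f=(k_0\,h\otimes h)*v$. Then
$$\nabla\wedge f=k_1*(\nabla\wedge v),\qquad\nabla\cdot f=\big(|h|^2k_0-(n-1)k_1\big)*(\nabla\cdot v).$$
Both radial kernels are positive just inside the unit sphere. If $f=0$ near $x_0$, Lemma \ref{john} shows that $\nabla\cdot v$ and $\nabla\wedge v$ vanish in an open ball containing $\overline B_1(x_0)$. There $v$ is harmonic and vanishes on an open subset, so $v=0$.

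This proves the first two assertions. If $q_1=q_2=0$, constant vectors $e$ solve both equations. Hence $L_1((\phi-1)e)=0$, and $\phi=1$ by the UCP.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK} M. Agranovsky, P. Kuchment, The support theorem for the single radius spherical mean transform, Mem. Differential Equations Math. Phys. 52 (2011).
\bibitem{BGU} S. Bhattacharyya, T. Ghosh, G. Uhlmann, Inverse problems for the fractional-Laplacian with lower order non-local perturbations, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{Bo} J. Boman, An example of non-uniqueness for a generalized Radon transform, J. Anal. Math. 61 (1993).
\bibitem{Co20} G. Covi, An inverse problem for the fractional Schr\"odinger equation in a magnetic field, Inverse Problems 36 (2020).
\bibitem{Co22} G. Covi, Uniqueness for the fractional Calder\'on problem with quasilocal perturbations, SIAM J. Math. Anal. 54 (2022).
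\bibitem{CGR} G. Covi, M. \'A. Garc\'ia-Ferrero, A. R\"uland, On the Calder\'on problem for nonlocal Schr\"odinger equations with homogeneous, directionally antilocal principal symbols, J. Differential Equations 341 (2022).
\bibitem{CM} E. B. Curtis, J. A. Morrow, Determining the resistors in a network, SIAM J. Appl. Math. 50 (1990).
\bibitem{DG} M. D'Elia, M. Gunzburger, Identification of the diffusion parameter in nonlocal steady diffusion problems, Appl. Math. Optim. 73 (2016).
\bibitem{DJ} M. Deng, B. Jin, On the uniqueness of the discrete Calder\'on problem on multi-dimensional lattices, arXiv:2509.18203.
\bibitem{DGLZ} Q. Du, M. Gunzburger, R. B. Lehoucq, K. Zhou, Analysis and approximation of nonlocal diffusion problems with volume constraints, SIAM Rev. 54 (2012).
\bibitem{FGKRSU} A. Feizmohammadi, T. Ghosh, K. Krupchyk, A. R\"uland, J. Sj\"ostrand, G. Uhlmann, Fractional anisotropic Calder\'on problem with external data, arXiv:2502.00710.
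\bibitem{FKU} A. Feizmohammadi, K. Krupchyk, G. Uhlmann, Fractional Calder\'on problem with a potential, arXiv:2610.06766.
\bibitem{GSU} T. Ghosh, M. Salo, G. Uhlmann, The Calder\'on problem for the fractional Schr\"odinger equation, Anal. PDE 13 (2020).
\bibitem{Ho62} L. H\"ormander, On the range of convolution operators, Ann. of Math. 76 (1962).
\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I--IV, Springer, 1983--1985.
\bibitem{Jo} F. John, Plane Waves and Spherical Means Applied to Partial Differential Equations, Interscience, 1955.
\bibitem{Lin} Y.-H. Lin, Recovering stable kernels from exterior measurements, arXiv:2606.06427.
\bibitem{MV} R. Meise, D. Vogt, Introduction to Functional Analysis, Oxford University Press, 1997.
\bibitem{NSU} G. Nakamura, Z. Sun, G. Uhlmann, Global identifiability for an inverse problem for the Schr\"odinger equation in a magnetic field, Math. Ann. 303 (1995).
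\bibitem{Pe} J. Peetre, Une caract\'erisation abstraite des op\'erateurs diff\'erentiels, Math. Scand. 7 (1959); rectification, Math. Scand. 8 (1960).
\bibitem{Si} S. A. Silling, Reformulation of elasticity theory for discontinuities and long-range forces, J. Mech. Phys. Solids 48 (2000).
\bibitem{UZ} G. Uhlmann, P. Zimmermann, Fractional Calder\'on problem with $L^\infty$-conductivities, arXiv:2610.17524.
\bibitem{Vo} V. V. Volchkov, Integral Geometry and Convolution Equations, Kluwer, 2003.
\end{thebibliography}

\end{document}
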